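\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}

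\title{Lusztig's special pieces conjecture via functions of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO$ be a special nilpotent orbit in a complex simple Lie algebra. Juteau, Levy, Sommers and Yu recently proved Lusztig's conjecture that the special piece of $\cO$ is a finite quotient of a smooth variety. They start from a description of a transverse slice whose proof needs Green functions and computer calculations. We give a short proof of their theorem that needs none of these inputs. On the universal cover of $\cO$, the moment map of the slice becomes a quadratic expression in functions of weight one. The Hamiltonian flows of these functions are transitive on each component of the covering slice, which is therefore a vector space. The same argument serves in classical and exceptional types, and it also yields the description of the slice and the normality of special pieces.
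\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a simply connected complex simple group with Lie algebra $\g$. Among the nilpotent orbits in $\g$, Lusztig singled out the \emph{special} ones \cite{Lu79}. If $\cO$ is special, deleting from $\overline\cO$ the closures of all smaller special orbits leaves the \emph{special piece} $\cP=\cP(\cO)$. These pieces partition the nilpotent cone, and each has a smallest orbit $\cO_m$ \cite{Spa}.

Lusztig predicted in \cite{Lu81} that special pieces are rationally smooth. In exceptional types this was confirmed by computing Green functions \cite{Sho,BS}. In classical types, Kraft and Procesi \cite{KP} explained it by writing $\cP$ as the quotient of a smooth variety by a group $\frakS_2^r$. Lusztig then attached a finite group to every special piece, a symmetric group in the exceptional types, and proposed the following \cite{Lu97}.

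\begin{conj}
In the exceptional types too, $\cP$ is the quotient of a smooth variety by this group.
\end{conj}

Achar and Sage \cite{AS} constructed a normal candidate. The conjecture was settled by Juteau, Levy, Sommers and Yu \cite{JLSY}, in terms of covers of $\cO$. A subgroup $K\subseteq\pi_1(\cO)$ defines a cover $\wt\cO_K$, an affine variety $\wt X_K=\Spec\C[\wt\cO_K]$ and a finite map $\pi_K:\wt X_K\to\overline\cO$. Put $\wt\cP_K=\pi_K^{-1}(\cP)$. Let $\cS$ be the Slodowy slice to $\cO_m$ in $\overline\cO$. Its regular part is $\cS\cap\cO$, and $H(\cO)$ denotes the image of $\pi_1(\cS\cap\cO)$ in $\pi_1(\cO)$, defined up to conjugacy. Here is the main theorem of \cite{JLSY}.

\begin{maintheorem}
The subgroup $H(\cO)$ has a normal complement in $\pi_1(\cO)$. For every normal complement $K$:
\begin{enumerate}
\item the variety $\wt\cP_K$ is smooth;
\item the map $\pi_K:\wt\cP_K\to\cP$ is the quotient by $\pi_1(\cO)/K\simeq H(\cO)$;
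\item each point of $\cO_m$ has exactly one pre-image under $\pi_K$.
\end{enumerate}
The same holds for any group isogenous to $G$, with $\pi_1(\cO)$ replaced by the component group of the centralizer in that group.
\end{maintheorem}

Two proofs are given in \cite{JLSY}. Both rely on the theorem of Fu, Juteau, Levy and Sommers \cite{FJLS23} that $\cS$ is a finite quotient of a vector space. That theorem uses Green functions, the normality results of Kraft and Procesi, separate arguments for the groups $\frakS_2$ and $\frakS_3$, and computer calculations for $\frakS_4$ and $\frakS_5$. The first proof in \cite{JLSY} then shows that $\pi_1(\cS\cap\cO)\to\pi_1(\cO)$ is injective, by a case analysis of pseudo-Levi subgroups. The second builds the covers explicitly, again with a computer in the hardest cases.

We use none of these results. The idea is easy to describe in the hardest case, $\cO=E_8(a_7)$. For $x\in\cO$, the operator $(\ad x)^{10}$ defines a quadratic form of rank four on $\g$. On the universal cover of $\cO$ this form becomes a sum of four squares. Along $\cS$, one $2\times2$ block of the form is the moment map for the reductive centralizer $\fsl_2$. So the moment map is a quadratic expression in functions of weight one. Such functions have constant Poisson brackets, and their Hamiltonian flows move any point of the covering slice to a zero of all of them. Such a point is fixed by $\fsl_2$, so it lies over the vertex of $\cS$. Thus each component of the covering slice is a vector space. Restricting to the fixed points of a one-parameter subgroup then shows that $H(\cO)$ is a reflection group and that $\cS$ is normal.

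The argument is carried out for all types at once in \S\ref{sec:proof}. It also shows that $H(\cO)$ is isomorphic to the group of Kraft--Procesi and Lusztig, and it recovers the theorem of \cite{FJLS23}. The proof is not free of the classification. Its input is Proposition \ref{prop:data}, which we check in \S\ref{sec:data} from partitions and from published tables of weighted Dynkin diagrams and centralizers.

Several ingredients come from earlier work. Reaching a larger orbit by adding a nilpotent element of the reductive centralizer is a method of \cite{FJLS17} and \cite{JLS}. Realizing representations of $\pi_1(\cO)$ on extremal weight vectors and in exterior powers comes from \cite{Som} and \cite[\S3]{JLSY}, and the functions we use are essentially the coordinates of the explicit models in the latter. Brylinski and Kostant \cite[Theorem 3]{BK} studied the bracket on functions of degree one on an orbit cover, and splitting off such functions is a graded form of Weinstein's splitting theorem \cite{Wei}. What we add is the factorization of the moment map on the slice, and the deductions from it in \S\ref{sec:proof}.

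\vspace{0.3cm}
\noindent
{\bf Some notation and terminology}

Centralizers are written $G^x$ and $\g^x$. We put $\Pi=\pi_1(\cO)=G^e/(G^e)^\circ$ for $e\in\cO$, and $A(\cO)$ is the quotient of $\Pi$ by the image of the center of $G$. If $h$ is the neutral element of an $\fsl_2$-triple, then $t\mapsto t^h$ is the associated cocharacter and $U(j;h)$ is the $j$-eigenspace of $h$ in a module $U$. A module is \emph{self-dual} if it has a nondegenerate invariant form $(\ ,\ )$, symmetric or skew. Simple roots are numbered as in Bourbaki. The Theorem is trivial when $\cP=\cO$, so we assume throughout that $\cP\ne\cO$.

\section{Special pieces and their slices}\label{sec:data}

\subsection{General set-up}

Fix an $\fsl_2$-triple $\{e',h',f'\}$ with $e'\in\cO_m$, and let $\fc$ be its centralizer in $\g$. Then $\cS=(e'+\g^{f'})\cap\overline\cO$. Put $\cS^\circ=\cS\cap\cO$. For $x\in e'+\g^{f'}$, let $\mu(x)\in\fc$ be the component of $x$ in $\g(0;h')$. The following facts are standard \cite{Slo,GG}.

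\begin{itemize}
\item[(S1)] The action map $G\times\cS\to\overline\cO$ is smooth. Its image is the union of the orbits between $\cO_m$ and $\cO$, which is $\cP$. The variety $\cS$ is reduced, of pure dimension $\dim\cO-\dim\cO_m$. The complement of $\cS^\circ$ has codimension at least $2$, and $\cS\cap\cO_m=\{e'\}$.
\item[(S2)] The Kazhdan action $t\cdot x=t^2\Ad(t^{-h'})x$ preserves $\cS$. The \emph{weight} of a function refers to this action. The linear coordinates on $e'+\g^{f'}$ have weights at least $2$, and those of weight $2$ are the components of $\mu$.
\item[(S3)] The symplectic form of $\cO$ restricts to a symplectic form of weight $2$ on $\cS^\circ$. An element $\xi\in\fc$ acts with Hamiltonian $\mu_\xi=\kappa(\xi,\mu(\cdot))$, where $\kappa$ is the Killing form.
\end{itemize}

We first express the moment map $\mu$ through minors of powers of $x$. Let $U$ be a self-dual $G$-module and let $s\geq1$. Put
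\[
\rho=\rk(e'^s|_U),\qquad \C v=\Lambda^\rho(f'^sU),\qquad M=U^{f'}(1-s;h').
\]
The $\fc$-module $M$ is the multiplicity space of the Jordan blocks of $e'$ of size $s$. It carries the nondegenerate invariant form $\langle a,b\rangle=(a,e'^{s-1}b)$. In the exceptional types we will always have $\rho=0$ and $v=1$.

\begin{lemma}\label{lem:minor}
The vector $v$ has $h'$-eigenvalue $-s\rho$. There is a constant $c\neq0$ such that
\[
\bigl(v\wedge a,\ \Lambda^{\rho+1}(x^s)(v\wedge b)\bigr)=c\,\langle a,\mu(x)b\rangle
\qquad\text{for all }x\in e'+\g^{f'}\text{ and }a,b\in M.
\]
\end{lemma}

\begin{proof}
Write $v=v_1\wedge\dots\wedge v_\rho$ with $h'$-eigenvectors $v_j$, and put $\beta_x(y,z)=(y,x^sz)$. If $y$ and $z$ have $h'$-eigenvalues $p$ and $q$, the function $x\mapsto\beta_x(y,z)$ has weight $2s+p+q$. The radical of $\beta_{e'}$ is $\ker e'^s$, which contains $M$ and is complementary to $f'^sU$. So $\Delta=\det\beta_x(v_j,v_k)$ is nonzero at $e'$. Being homogeneous, $\Delta$ is a nonzero constant. Its weight is thus $0$, which is the first assertion.

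The left side of the formula is the determinant obtained by bordering $\Delta$ with a row for $a$ and a column for $b$. It has weight $2$, so by (S2) it is a linear function of $\mu(x)$. The new entries all vanish at $e'$, so the determinant agrees with $\Delta\,\beta_x(a,b)$ to first order at $e'$. For $\xi\in\fc$, the linear term of $(e'+\xi)^s$ is $s\,e'^{s-1}\xi$. Hence the formula holds with $c=s\Delta$.
\end{proof}

Now let $\{e,h,f\}$ be an $\fsl_2$-triple with $e\in\cO$, and put $N=\Lambda^{\rho+1}(e^sU)$. The bilinear form $(\alpha,\Lambda^{\rho+1}(e^s)\alpha')$ on $\Lambda^{\rho+1}U$ is $G^e$-invariant and has radical $N^\perp$. So there are two bases $(u_j)$ and $(u'_j)$ of $N$ such that
\begin{equation}\label{eq:squares}
\bigl(\alpha,\Lambda^{\rho+1}(e^s)\alpha'\bigr)=\sum_j(\alpha,u_j)(\alpha',u'_j).
\end{equation}
The tensor $\sum u_j\otimes u_j'$ is $G^e$-invariant and has $h$-eigenvalue $2s(\rho+1)$. In particular,
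\begin{equation}\label{eq:line}
\text{if $N$ is a line, then $G^e$ acts on it by $\pm1$, and $h$ acts by $s(\rho+1)$.}
\end{equation}

The next statement contains all that we need to know about special pieces.

\begin{proposition}\label{prop:data}
There are an ideal $\fc_0=\fsp(E_1)\oplus\dots\oplus\fsp(E_r)$ of $\fc$, and $\fsl_2$-triples $\{e_i,h_i,f_i\}\subset\fsp(E_i)$ with $e_i$ of rank one on $E_i$, with the following properties.
\begin{itemize}
\item[(a)] The element $e=e'+\sum e_i$ lies in $\cO$. We put $h_0=\sum h_i$ and $h=h'+h_0$.
\item[(b)] The only point of $\cS$ centralized by $\fc_0$ is $e'$.
\item[(c)] For each $i$ there is a pair $(U_i,s_i)$ as above, with associated data $\rho_i,v^{(i)},M_i,N_i$, such that $M_i$ is the sum of $E_i$ and a trivial $\fc_0$-module. Moreover $h$ acts on $N_i$ by $s_i(\rho_i+1)$, while $(G^e)^\circ$ and the center of $G$ act trivially.
\item[(d)] Either every $N_i$ is a line, in which case we put $n_i=2$; or $r=1$ and, for some $n_1\in\{3,4,5\}$, we have $A(\cO)\simeq\frakS_{n_1}$ and $\dim\cS=(n_1-1)\dim E_1$.
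\end{itemize}
\end{proposition}

In checking (b) we will use that the Slodowy slice at a regular nilpotent element contains no other nilpotent element.

\subsection{Classical types}

All orbits in type $A$ are special, so let $\g$ be of type $B$, $C$ or $D$, with natural module $V$. Let $\lambda$ be the partition of $\cO$. Let $s_1,\dots,s_r$ be the positive integers $s$ such that:
\begin{itemize}
\item $s$ is even in types $B$ and $D$, and odd in type $C$;
\item $s+1$ and $s-1$ are parts of $\lambda$, where $0$ counts as a part;
\item the number of parts greater than $s$ is odd in type $B$, and even in types $C$ and $D$.
\end{itemize}
The partitions of the orbits in $\cP$ are obtained from $\lambda$ by choosing some of the $s_i$ and, for each chosen $s_i$, replacing one pair of parts $(s_i+1,s_i-1)$ by $(s_i,s_i)$. Choosing all of them gives $\cO_m$. For this combinatorial description, see \cite{Spa,KP}; it is recalled in \cite[\S1.3.1]{JLSY}.

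\begin{proof}[Proof of Proposition \ref{prop:data} in classical types]
Let $V_s$ be the simple $\fsl_2$-module of dimension $s$. The $V_{s_i}$-isotypic part of $V$ under $\{e',h',f'\}$ is $V_{s_i}\otimes E_i$, with $E_i\neq0$ symplectic, and $\fsp(E_i)$ is an ideal of $\fc$. Since $V_s\otimes V_2=V_{s+1}\oplus V_{s-1}$, the element $e$ has partition $\lambda$. This partition is not very even, so (a) holds.

Suppose $x\in\cS$ commutes with $\fc_0$. Then $V_{s_i}\otimes E_i$ is an $x$-stable direct summand of $V$, on which $x$ acts as $x_i\otimes1$. Here $x_i$ is a nilpotent element of the Slodowy slice at the regular nilpotent element $e'$ of $\mathfrak{gl}(V_{s_i})$, so $x_i=e'$. Thus $x$ has at least $\dim E_i$ Jordan blocks of size $s_i$, for every $i$. Within $\cP$ this happens only on $\cO_m$, so $x=e'$. This is (b).

Take $U_i=V$, so that $M_i=E_i$. The rank of $e^s$ is $\sum_j\max(\lambda_j-s,0)$. The replacement at $s_i$ lowers this sum by one if $s=s_i$, and otherwise leaves it unchanged. Hence $\rk e^{s_i}=\rho_i+1$, so $N_i$ is a line and \eqref{eq:line} applies. It remains to consider the center of $G$. It acts trivially on $V$ in type $B$, and by $\pm1$ in types $C$ and $D$. The parts of $\lambda$ with the parity of $s_i$ come in pairs, so $\rk e^{s_i}$ has the parity of the number of parts greater than $s_i$. This number is even in types $C$ and $D$, so the center is trivial on $N_i\subseteq\Lambda^{\rho_i+1}V$.
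\end{proof}

\subsection{Exceptional types}

Table \ref{table} lists the thirty special pieces with more than one orbit. We take $h'$ dominant. In each row $\fc=\fc_0\oplus\fc_1$, where $\fc_0=\fsp(E)$ and $\fc_1$ is simple or zero. Thus $r=1$, and we drop the index $i$. The column $h_0$ gives the coefficients, in the simple coroots of $\g$, of the coroot of a long root of $\fc_0$. An entry $A_1(l)$ means that $\fc_1\simeq\fsl_2$ projects nontrivially to the simple factor of $\g^{h'}$ containing the node $l$. In every row $\dim\cS=(n-1)\dim E$, and $A(\cO)\simeq\frakS_n$ if $n\ge3$.

The orbits, with their order, diagrams, dimensions and component groups, are tabulated in \cite[Chapter 13]{Car}. The embeddings of $\fc$ can be found in \cite{LT} and, for the non-special orbits that concern us, in \cite{JLS}. They can also be recomputed by hand as in Example \ref{ex:E8}.

\begin{table}[htp]
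\caption{Data for Proposition \ref{prop:data} in the exceptional types}\label{table}
\centering\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|lc|lc|cc|c|c|c|}
\hline
$G$ & $\cO$ & diagram & $\cO_m$ & diagram & $\fc_0$ & $\fc_1$ & $h_0$ & $k$ & $n$\\
\hline
$G_2$ & $G_2(a_1)$ & 02 & $A_1$ & 01 & $C_1$ & & 10 & 1 & 3\\
\hline
$F_4$ & $\tilde A_1$ & 0001 & $A_1$ & 1000 & $C_3$ & & 0111 & 4 & 2\\
 & $F_4(a_3)$ & 0200 & $A_2+\tilde A_1$ & 0010 & $C_1$ & & 2201 & 4 & 4\\
\hline
$E_6$ & $A_2$ & 020000 & $3A_1$ & 000100 & $C_1$ & $A_2$ & 010000 & 2 & 2\\
 & $E_6(a_3)$ & 200202 & $A_5$ & 211012 & $C_1$ & & 000100 & 4 & 2\\
 & $D_4(a_1)$ & 000200 & $2A_2+A_1$ & 100101 & $C_1$ & & 011010 & 2 & 3\\
\hline
$E_7$ & $A_2$ & 2000000 & $(3A_1)'$ & 0010000 & $C_1$ & $C_3$ & 1000000 & 1 & 2\\
 & $A_2+A_1$ & 1000010 & $4A_1$ & 0100001 & $C_3$ & & 1011110 & 1 & 2\\
 & $D_4(a_1)+A_1$ & 0110001 & $A_3+2A_1$ & 1000101 & $C_1$ & $A_1(6)$ & 0111000 & 3 & 2\\
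 & $D_5(a_1)$ & 2001010 & $D_4+A_1$ & 2110001 & $C_2$ & & 0001110 & 4 & 2\\
 & $E_6(a_3)$ & 0020020 & $(A_5)'$ & 1001020 & $C_1$ & $A_1(7)$ & 0010000 & 3 & 2\\
 & $E_7(a_3)$ & 2002022 & $D_6$ & 2110122 & $C_1$ & & 0001000 & 4 & 2\\
 & $D_4(a_1)$ & 0020000 & $2A_2+A_1$ & 0010010 & $C_1$ & $A_1(7)$ & 1102100 & 1 & 3\\
 & $E_7(a_5)$ & 0002002 & $A_5+A_1$ & 1001012 & $C_1$ & & 0110100 & 3 & 3\\
\hline
$E_8$ & $A_2$ & 00000002 & $3A_1$ & 00000010 & $C_1$ & $F_4$ & 00000001 & 8 & 2\\
 & $A_2+A_1$ & 10000001 & $4A_1$ & 01000000 & $C_4$ & & 10111111 & 8 & 2\\
 & $2A_2$ & 20000000 & $A_2+3A_1$ & 00100000 & $C_1$ & $G_2$ & 10000000 & 1 & 2\\
 & $D_4(a_1)+A_2$ & 02000000 & $A_3+A_2+A_1$ & 00010000 & $C_1$ & $A_1(8)$ & 01000000 & 2 & 2\\
 & $A_4+2A_1$ & 00010001 & $2A_3$ & 10001000 & $C_2$ & & 01110111 & 8 & 2\\
 & $D_5(a_1)$ & 10000102 & $D_4+A_1$ & 01000012 & $C_3$ & & 10111100 & 1 & 2\\
 & $E_6(a_3)$ & 20000020 & $A_5$ & 20000101 & $C_1$ & $G_2$ & 00000010 & 7 & 2\\
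 & $D_6(a_1)$ & 01100012 & $D_5+A_1$ & 10001012 & $C_1$ & $A_1(6)$ & 01110000 & 3 & 2\\
 & $E_7(a_3)$ & 20010102 & $D_6$ & 21100012 & $C_2$ & & 00011100 & 4 & 2\\
 & $E_8(b_6)$ & 00020002 & $A_7$ & 10010110 & $C_1$ & & 01101001 & 8 & 2\\
 & $E_8(a_5)$ & 20020020 & $D_7$ & 21101101 & $C_1$ & & 00010010 & 4 & 2\\
 & $E_8(a_3)$ & 20020222 & $E_7$ & 21101222 & $C_1$ & & 00010000 & 4 & 2\\
 & $D_4(a_1)$ & 00000020 & $2A_2+A_1$ & 10000010 & $C_1$ & $G_2$ & 01122201 & 8 & 3\\
 & $D_4(a_1)+A_1$ & 01000010 & $2A_2+2A_1$ & 00001000 & $C_2$ & & 11220111 & 8 & 3\\
 & $E_8(b_5)$ & 00020022 & $E_6+A_1$ & 10010122 & $C_1$ & & 01101000 & 2 & 3\\
 & $E_8(a_7)$ & 00002000 & $A_4+A_3$ & 00010010 & $C_1$ & & 21202201 & 8 & 5\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Proposition \ref{prop:data} in exceptional types]
In nineteen rows $h=h'+h_0$ is the diagram of $\cO$. In the other eleven it becomes so after reflecting repeatedly in nodes with negative label. This proves (a). The nodes $k$ and $l$ are never used in these reflections, and $\varpi_k(h_0)=1$, $\varpi_l(h_0)=0$. Hence the largest eigenvalue of $h$ is $\varpi_k(h')+1$ on the simple module $V(\varpi_k)$, and $\varpi_l(h')$ on $V(\varpi_l)$.

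For (c) and (d), take $U=V(\varpi_k)$ and $s=\varpi_k(h')+1$. This module is self-dual, and the center of $G$ acts trivially on it. We have $\rho=0$, and $N=U(s;h)$ is the top eigenspace of $h$. The bottom eigenspace $M$ of $h'$ is the natural module, or its dual, for the simple factor of $\g^{h'}$ containing $k$. The nonzero eigenvalues of $h_0$ on $M$ are $1$ and $-1$, each once. So $M$ is the sum of $E$ and a trivial $\fc_0$-module.

If $n=2$, the diagram of $\cO$ is nonzero at $k$, so $N$ is a line and \eqref{eq:line} applies. Let $n\geq3$. The part of $\g^e$ of positive $h$-degree kills $N$, and this is all of $\g^e$ when $\cO$ is distinguished. In the four remaining rows $\cO$ is $D_4(a_1)$ or $D_4(a_1)+A_1$, the module $U$ is $\g$, and $N=\g(6;h)$ is a plane. The element with partition $[5,3]$ has two Jordan blocks of size $7$ on $\mathfrak{so}_8$, so this plane lies in the Bala--Carter Levi subalgebra of $e$. The center of that Levi subalgebra is a Cartan subalgebra of $\g^e(0;h)$, and it kills $N$. Hence $\g^e$ kills $N$.

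For (b), we first show that the $\fc_1$-component of $\mu$ vanishes on $\cS$. If $\fc_1$ has type $A_2$, $G_2$, $C_3$ or $F_4$, its nonzero adjoint orbits have dimension at least $4$, $6$, $6$ or $16$. In each case this exceeds $\dim\cS$, so the claim follows from the equivariance of $\mu$. In the five rows marked $A_1(l)$, apply Lemma \ref{lem:minor} to $V(\varpi_l)$ and $s=\varpi_l(h')+1$. Here $x^s=0$ for all $x\in\overline\cO$, so $\mu(x)$ kills the bottom eigenspace of $h'$. As $\fc_1$ acts nontrivially on that space, $\mu(x)\in\fc_0$.

By (S3), $\fc_1$ therefore centralizes $\cS$. So a point $x\in\cS$ centralized by $\fc_0$ is centralized by a Cartan subalgebra of $\fc$, and lies in the Bala--Carter Levi subalgebra of $e'$. The labels of $\cO_m$ show that $e'$ is regular in that subalgebra. Hence $x=e'$.
\end{proof}

\begin{example}\label{ex:E8}
Consider the last row. The simple factors of $\g^{h'}$ have nodes $\{1,3\}$, $\{5,6\}$, $\{2\}$, $\{8\}$. Call their natural modules $A,A',B,B'$. Up to duals, $\g(2;h')=(A\otimes A')\oplus(A\otimes B\otimes B')$, and $\fc$ is the stabilizer of a generic vector in this space. Such a vector identifies $A'$ with $A$, $B'$ with $B$, and $A$ with $S^2B$. So $\fc$ is a principal $\fsl_2$ in $\g^{h'}$, which gives the entry $h_0$. The labels of $h'+h_0$ are $(2,2,2,-4,2,2,-2,2)$. Reflecting in the nodes $4,3,2,5,4,7,6,5$, in this order, gives $00002000$.
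\end{example}

\section{Proof by Hamiltonian flows}\label{sec:proof}

\subsection{General framework}

We keep the notation of Proposition \ref{prop:data}. Let $\wt\cO=G/(G^e)^\circ$ be the universal cover of $\cO$, and let $\pi:\wt X=\Spec\C[\wt\cO]\to\overline\cO$ be the associated finite map. The variety $\wt X$ is normal, $\pi^{-1}(\cO)=\wt\cO$, and $\wt X_K=\wt X/K$ for $K\subseteq\Pi$. Put $\wt\cS=\pi^{-1}(\cS)$ and $\wt\cP=\pi^{-1}(\cP)$. By base change from (S1), the map $G\times\wt\cS\to\wt\cP$ is smooth and surjective. So $\wt\cS$ is normal, of pure dimension $\dim\cS$.

Let $Y$ be a connected component of $\wt\cS$, let $R=\C[Y]$, and let $H$ be the stabilizer of $Y$ in $\Pi$. The Kazhdan action lifts to $\wt\cO$ by
\begin{equation}\label{eq:lift}
t\cdot g(G^e)^\circ=t^{-h'}g\,t^h(G^e)^\circ .
\end{equation}
This action commutes with $\Pi$ and with $\fc$, and it grades $R$. Since $R$ is a domain integral over the image of $\C[\cS]$, the grading is nonnegative and $R_0=\C$. In particular $Y$ has a single point over $e'$, its vertex.

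The open set $Y^\circ=Y\cap\wt\cO$ is \'etale over $\cS^\circ$, and its complement has codimension at least $2$. So $R=\C[Y^\circ]$ is a Poisson algebra by (S3). Its bracket has weight $-2$ and is $H$-invariant, and $\xi\in\fc$ acts on $R$ by $\{\mu_\xi,\cdot\,\}$.

\subsection{Smoothness}

\begin{proposition}\label{prop:smooth}
There are $H$-submodules $F_i\subseteq N_i^*$, each with a nondegenerate invariant symmetric form, and an isomorphism
\[
Y\simeq\bigoplus_i E_i\otimes F_i
\]
that is equivariant for $\fc_0$ and $H$, and under which the Kazhdan action is scalar multiplication.
\end{proposition}

\begin{proof}
For $u\in N_i$ and $a\in E_i\subseteq M_i$, put
\[
w_{u,a}(g)=(v^{(i)}\wedge a,\ gu),\qquad g\in G.
\]
By Proposition \ref{prop:data}(c), this is a function on $\wt\cO$, hence on $Y$. The $h$-eigenvalue of $u$ is $s_i(\rho_i+1)$, and the $h'$-eigenvalue of $v^{(i)}\wedge a$ is $1-s_i(\rho_i+1)$. So $w_{u,a}$ has weight $1$, by \eqref{eq:lift}. Let $W\subseteq R_1$ be the span of all these functions. The semisimple algebra $\fc_0$ kills $v^{(i)}$, so $W$ is a quotient of $\bigoplus E_i\otimes N_i$ as a module for $\fc_0$ and $H$. Therefore $W^*=\bigoplus E_i\otimes F_i$ with $F_i\subseteq N_i^*$. We will show that the evaluation map $\varphi:Y\to W^*$ is an isomorphism.

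Translate \eqref{eq:squares} by $g$ and compare with Lemma \ref{lem:minor}. This gives, on $Y$,
\[
c\,\langle a,\mu\,b\rangle=\sum_j w_{u_j,a}\,w_{u'_j,b}\qquad(a,b\in E_i).
\]
The subspace $E_i\subseteq M_i$ is $\fc_0$-isotypic, so it is nondegenerate and $\fc$ acts on it through $\fsp(E_i)$. The functions on the left thus span the $\mu_\xi$ with $\xi\in\fsp(E_i)$. Hence
\begin{equation}\label{eq:key}
\mu_\xi\in W\cdot W\qquad\text{for all }\xi\in\fc_0.
\end{equation}
We draw two consequences.

First, the skew form $\{\ ,\ \}:W\times W\to R_0=\C$ is nondegenerate. Indeed, by \eqref{eq:key} and the Leibniz rule, an element of its radical is killed by $\fc_0$, and $W$ has no nonzero $\fc_0$-invariants. This form is invariant under $\fc_0$ and $H$, so it gives the required symmetric forms on the $F_i$.

Second, $\varphi^{-1}(0)$ is the vertex. Indeed, by \eqref{eq:key}, $\{\mu_\xi,R\}$ lies in the ideal $WR$, so $\fc_0$ fixes every point of $\varphi^{-1}(0)$. By Proposition \ref{prop:data}(b), such a point lies over $e'$.

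Finally, the derivations $\{w,\cdot\,\}$ with $w\in W$ lower weights, so they are locally nilpotent. They commute, because brackets of elements of $W$ are constant. Hence they integrate to an action of the vector group $W$ on $Y$. The map $\varphi$ intertwines this action with an action on $W^*$ by translations, which is simply transitive by the first consequence. By the second, $\varphi$ is bijective. A bijective morphism from an irreducible complex variety to a smooth one is an isomorphism.
\end{proof}

\subsection{The group $H(\cO)$ and normality}

Let $K_0$ be the kernel of the action of $\Pi$ on $\bigoplus N_i$. By Proposition \ref{prop:data}(c), it contains the image of the center of $G$. By Proposition \ref{prop:data}(d) and \eqref{eq:line},
\begin{equation}\label{eq:index}
[\Pi:K_0]\le\prod_i n_i!\,.
\end{equation}

\begin{proposition}\label{prop:group}
\leavevmode
\begin{enumerate}
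\item The group $\Pi$ permutes the components of $\wt\cS$ transitively.
\item We have $H\simeq\prod\frakS_{n_i}$, and $F_i$ is the reflection representation of the $i$-th factor. The subgroup $K_0$ is a normal complement to $H$ in $\Pi$.
\item The map $Y/H\to\cS$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau(t)$ be the Kazhdan action of $t$ followed by $t^{-h_0}$. On $\cS$ this is $x\mapsto t^2\Ad(t^{-h})x$, with fixed locus $L=\cS\cap\g(2;h)$. The orbit $G^he$ is dense in $\g(2;h)$, so $\g(2;h)\subseteq\overline\cO$. Hence
\[
L=e'+\g^{f'}(2;h)
\]
is an affine space, and it contains $e$. On $Y=\bigoplus E_i\otimes F_i$, the weights of $\tau$ lie in $\{0,1,2\}$. The fixed locus is
\[
Y^\tau=\bigoplus_i E_i(1;h_i)\otimes F_i\simeq F:=\bigoplus_i F_i .
\]
Since $\pi$ is finite, $Y^\tau$ is the full pre-image of $L$ in $Y$.

(1) As $L$ is irreducible, some component $Y$ satisfies $\pi(Y^\tau)=L$. For this component every $F_i$ is nonzero, because $\fsp(E_i)$ does not centralize $e$. All components have the same dimension, and either $r=1$ or $\dim F_i\leq1$ for all $i$. So the numbers $\dim F_i$ are the same for all components, and equal $n_i-1$. Thus $\pi(Y^\tau)=L$ for every $Y$. In particular every component meets $\pi^{-1}(e)$, on which $\Pi$ is transitive.

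(2) The fibers of $Y^\tau\to L$ over the dense open set $L\cap\cO$ are free $H$-orbits. So $H$ acts faithfully on $F$, and the finite map $F/H\to L$ is birational. Since $L$ is smooth,
\begin{equation}\label{eq:L}
F/H\simeq L .
\end{equation}
By the Chevalley--Shephard--Todd theorem, $H$ is generated by pseudo-reflections of $F$. It preserves a nondegenerate symmetric form, so it is a real reflection group. Its degrees are the weights of the coordinates on $L$. By (S2) these are at least $2$, and the number equal to $2$ is $\dim\fc(2;h_0)=r$.

If all $N_i$ are lines, then $H$ is a reflection subgroup of $\{\pm1\}^r$ with no nonzero fixed vector, so it is all of $\{\pm1\}^r$. Otherwise $r=1$, and $H$ is irreducible of rank $n_1-1$. An irreducible real reflection group of this rank has order at least $n_1!$, with equality only for $\frakS_{n_1}$. On the other hand $H\cap K_0=1$, because $H$ is faithful on $F\subseteq\bigoplus N_i^*$. Comparing with \eqref{eq:index}, we find in both cases that $H\simeq\prod\frakS_{n_i}$ and $|H|=[\Pi:K_0]$.

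(3) By (1), $Y$ maps onto $\cS$, so $\C[\cS]\subseteq R^H$. The weights of $\tau$ on $Y$ are nonnegative, so restriction identifies $R^\tau$ with $\C[F]$. The restriction map $\C[\cS]^\tau\to\C[L]$ is onto. So by \eqref{eq:L}, $\C[\cS]$ contains every function on $Y$ invariant under both $\tau$ and $H$.

Write $E_i\otimes F_i=\{(y_1,\dots,y_{n_i})\in E_i^{n_i}:\sum y_q=0\}$, and consider the power sums
\[
p_{j,\ell}=\sum_q\ell(y_q)^j\qquad(j\ge1,\ \ell\in E_i^*).
\]
If $\ell\neq0$ vanishes on $E_i(0;h_i)\oplus E_i(-1;h_i)$, then $p_{j,\ell}$ is invariant under $\tau$ and $H$, so it lies in $\C[\cS]$. Now $\C[\cS]$ is stable under $\Sp(E_i)$, which is transitive on $E_i^*\setminus\{0\}$. Hence $\C[\cS]$ contains all the $p_{j,\ell}$. By Weyl's theorem on vector invariants of the symmetric group \cite[Chapter II.3]{Weyl}, these power sums generate $\C[E_i^{n_i}]^{\frakS_{n_i}}$. So, taken over all $i$, they generate $R^H$.
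\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of the Theorem]
By Proposition \ref{prop:group}, $\cS^\circ$ is connected. The variety $Y^\circ$ is a connected component of the restriction to $\cS^\circ$ of the universal cover of $\cO$. Its stabilizer $H$ is therefore the image $H(\cO)$ of $\pi_1(\cS^\circ)$, and $K_0$ is a normal complement.

The variety $\wt\cS$ is smooth by Proposition \ref{prop:smooth}, and $\cS$ is normal by Proposition \ref{prop:group}(3). The maps $G\times\wt\cS\to\wt\cP$ and $G\times\cS\to\cP$ are smooth and surjective, so $\wt\cP$ is smooth and $\cP$ is normal. The finite birational map $\wt\cP/\Pi\to\cP$ is then an isomorphism.

Let $K$ be any normal complement to $H$. Each point of $\wt\cP$ is $G$-conjugate to a point of $\wt\cS$. Its stabilizer in $\Pi$ thus preserves a component of $\wt\cS$, and lies in a conjugate of $H$. So $K$ acts freely on $\wt\cP$, and $\wt\cP_K=\wt\cP/K$ is smooth. Its quotient by $\Pi/K\simeq H$ is $\wt\cP/\Pi=\cP$. This proves (1) and (2). The fiber $\pi^{-1}(e')$ consists of the vertices of the components of $\wt\cS$, so it is $\Pi/H$. The group $K$ is transitive on this set, which proves (3).

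For a group isogenous to $G$, the component group is $\Pi/Z$, where $Z$ is the image of a central subgroup of $G$. Since $Z\subseteq K_0$, the group $H$ embeds in $\Pi/Z$ with normal complement $K_0/Z$. The pre-image in $\Pi$ of any normal complement in $\Pi/Z$ is a normal complement to $H$, and it defines the same cover. So this case follows from the one just proved.
\end{proof}

\section{Further remarks}

\begin{remark}
We have found that $H(\cO)$ is $\frakS_2^r$ in classical types and $\frakS_n$, with $n$ as in Table \ref{table}, in exceptional types. These are the groups of \cite{KP} and \cite{Lu97}. The isomorphism $\cS\simeq(\bigoplus E_i\otimes F_i)/H$ is the main theorem of \cite{FJLS23}. Since $Y^\circ$ is the complement of a subset of codimension at least $2$ in a vector space, it is simply connected. This recovers the injectivity of $\pi_1(\cS^\circ)\to\pi_1(\cO)$ proved in \cite{JLSY}.
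\end{remark}

\begin{remark}
The metaplectic special pieces of \cite{JLSY} are described by the rule for type $C$, with an odd number of parts greater than $s$ in place of an even number. We used this parity only for the action of the center. So our proof also gives the Theorem for these pieces, with $G$ the symplectic group.
\end{remark}

\end{document}
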